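\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ia}{\mathfrak a}\newcommand{\ib}{\mathfrak b}\newcommand{\ic}{\mathfrak c}
\newcommand{\id}{\mathfrak d}\newcommand{\ie}{\mathfrak e}\newcommand{\cf}{\mathfrak f}
\newcommand{\il}{\mathfrak l}\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\ir}{\mathfrak r}
\newcommand{\iw}{\mathfrak w}
\newcommand{\f}{\mathbf f}\newcommand{\g}{\mathbf g}\newcommand{\h}{\mathbf h}
\newcommand{\N}{\mathrm N}\newcommand{\OF}{\mathcal O}\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}\newcommand{\X}{\mathcal X}\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
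\newcommand{\cW}{\mathcal W}\newcommand{\cA}{\mathcal A}\newcommand{\G}{\mathbf G}
\newcommand{\lle}{\preccurlyeq}\newcommand{\ul}{\underline}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Low-lying zeros for Hilbert modular forms]{Wider Support for Low-Lying Zeros of $L$-functions of Hilbert Modular Forms of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert modular forms, 1-level density, Hecke characters, root numbers, central values}
\subjclass[2020]{Primary 11F41, 11F67; secondary 11F72, 11M50, 11N36}

\begin{abstract}
We compute the 1-level density for primitive Hilbert modular forms of one even weight and one level, both arbitrary, over any totally real field. For square-free levels, Hamieh and Wong obtained the orthogonal density under the generalised Riemann hypothesis (GRH), with Fourier support $(-\frac32,\frac32)$ in the level aspect. We obtain $(-\frac53,\frac53)$ unconditionally and $(-2,2)$ under GRH, with corresponding ranges that are uniform in the weight. Under GRH we also separate the two root numbers at every level. It follows that, for fixed weight and growing level, asymptotically at least $\frac9{16}$ of the even forms have non-zero central value.
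\end{abstract}

\maketitle

\section{Introduction}

According to the density conjecture of Katz and Sarnak \cite{KS}, the zeros near $s=\frac12$ of the $L$-functions in a family are distributed like the eigenvalues near $1$ of large matrices from a classical compact group. The known cases restrict the support of the Fourier transform of the test function, and the size of this support determines what can be deduced about central values.

For holomorphic newforms over $\mathbb Q$ of large square-free level, Iwaniec, Luo, and Sarnak \cite{ILS} reached the support $(-2,2)$ under GRH, for each root number separately. Barrett, Burkhardt, DeWitt, Dorward, and Miller \cite{BBDDM} treated general levels, but left open the separation by root number. For prime levels and \emph{harmonically weighted} averages, there are unconditional results of Devin, Fiorilli, and S\"odergren \cite{DFS}, improved jointly with \v Cech and Matom\"aki \cite{CDFMS}. Larger supports are available under GRH after an additional average over the level \cite{BCL,CLM}. Less is known for Hilbert modular forms. Under GRH, Liu and Miller \cite{LM} obtained $(-\frac32,\frac32)$ for parallel weight and narrow class number one, and Hamieh and Wong \cite{HW} removed these two conditions.

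Fix a totally real field $F$ of degree $n$. For $k\in(2\mathbb N)^n$ and a non-zero integral ideal $\n$, let $\Pi_k(\n)$ be the set of primitive forms of weight $k$, level $\n$, and trivial central character. We put $\N(k)=\prod_jk_j$ and
$$
\F(\n)=\bigcup_{\m\mid\n}\Pi_k(\m),\qquad Q=\N(\n)\N(k),\qquad R=\N(\n)\N(k)^2 .
$$
Thus $Q$ is essentially the size of the family and $R$ is its analytic conductor. Let $\phi$ be an even Schwartz function with $\widehat\phi$ supported in $[-u,u]$, and set
$$
D(\f;\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma}{2\pi}\log R\Big),
$$
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\f)$. Since $\phi$ is entire, this makes sense without GRH. The main theorem of \cite{HW} evaluates the average of $D(\f;\phi)$ for square-free $\n$ in the range $R^u<\N(\n)^{3/2}\N(k)^{4/3}$, assuming GRH for $\zeta_F(s)$, $L(s,\f)$, and the symmetric squares. We shall work in the range
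\begin{equation}\label{range}
u\le(\theta-\eta)\frac{\log(\N(\n)\N(k))}{\log(\N(\n)\N(k)^2)},\qquad\text{that is,}\qquad R^u\le Q^{\theta-\eta},
\end{equation}
where $0<\eta<1$ is fixed. Two hypotheses will appear:
\begin{itemize}
\item[(H1)] GRH for $L(s,\chi)$, for all unitary Hecke characters $\chi$ of $F$, of finite or infinite order;
\item[(H2)] GRH for $L(s,\f)$, for all $\f\in\F(\n)$.
\end{itemize}

\begin{thm}\label{main1}
Fix $F$, $\phi$, and $\eta$. Let $k$ and $\n$ vary in any manner subject to \eqref{range} and $Q\to\infty$. Then
$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}D(\f;\phi)=\int_{-\infty}^\infty\phi(x)W(\mathrm O)(x)\,dx+O\Big(\frac{\log\log Q}{\log Q}\Big),
$$
where $W(\mathrm O)=1+\frac12\delta_0$, in each of the following cases:
\begin{itemize}
\item[(i)] $\theta=\frac53$, unconditionally;
\item[(ii)] $\theta=2-\frac1{5k_0-2}$ under {\rm(H2)}, where $k_0\ge2$ is any fixed even integer with $k_0\le\min_jk_j$;
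\item[(iii)] $\theta=2$ under {\rm(H1)} and {\rm(H2)}.
\end{itemize}
\end{thm}

Part (i) already has larger support than \cite[Theorem 1.1]{HW} in every aspect, and it needs neither GRH nor a square-free level. To our knowledge it is new for $F=\mathbb Q$, since the average carries no harmonic weights. Part (ii) always allows $\theta=\frac{15}8$, and it allows $\theta=2$ when $\min_jk_j\to\infty$. Its exponent is the one found in \cite{CDFMS} for weighted averages over $\mathbb Q$. Part (iii) gives the whole range of \cite{ILS} over every totally real field. For a fixed level, the support $\frac23$ of \cite{HW} becomes $\frac56$ in (i) and $1$ in (iii).

Our second result separates the root numbers $\varepsilon_\f=\pm1$. Let $\Pi_k^\pm(\n)$ be the corresponding subsets of $\Pi_k(\n)$.

\begin{thm}\label{main2}
Assume {\rm(H1)}, {\rm(H2)}, and \eqref{range} with $\theta=2$. As $\N(\n)\to\infty$ through arbitrary ideals, we have, uniformly in $k$, that $|\Pi_k^\pm(\n)|\sim\frac12|\Pi_k(\n)|$ and
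$$
\frac1{|\Pi_k^\pm(\n)|}\sum_{\f\in\Pi_k^\pm(\n)}D(\f;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)W^\pm(x)\,dx .
$$
Here $W^+(x)=1+\frac{\sin2\pi x}{2\pi x}$ and $W^-(x)=1-\frac{\sin2\pi x}{2\pi x}+\delta_0(x)$ are the densities of $\mathrm{SO(even)}$ and $\mathrm{SO(odd)}$.
\end{thm}

For $F=\mathbb Q$, this settles the case left open in \cite{BBDDM}. The method also applies to convolutions. We define $D(\f\times\g;\phi)$ as above, with $R^2$ in place of $R$.

\begin{thm}\label{main3}
Fix $\g\in\Pi_{k'}(\n')$ and let $\n$ be coprime to $\n'$. Assume GRH for $L(s,\f\times\g)$ with $\f\in\F(\n)$, and for $L(s,\g\otimes\chi)$ with $\chi$ any unitary Hecke character. If \eqref{range} holds with $\theta=1$, then as $Q\to\infty$,
$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}D(\f\times\g;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)\Big(1-\frac{\sin2\pi x}{2\pi x}\Big)dx .
$$
\end{thm}

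In the level aspect, this raises the support in \cite[Theorem 1.2]{HW} from $\frac34$ to $1$. It also drops the condition that the class number be odd or $\g$ be non-dihedral. For central values we obtain the following.

\begin{thm}\label{main4}
Take a sequence of pairs $(k,\n)$ with $\N(\n)\to\infty$, and let $u_0=\liminf2\log Q/\log R\in[1,2]$.

{\rm(i)} Assume {\rm(H1)} and {\rm(H2)}. Up to $o(1)$, the proportion of $\f\in\Pi_k^+(\n)$ with $L(\frac12,\f)\ne0$ is at least $(1-\frac1{2u_0})^2$, the proportion of $\f\in\Pi_k^-(\n)$ with $L'(\frac12,\f)\ne0$ is at least $1-\frac1{4u_0^2}$, and the average order of vanishing at $\frac12$ over $\Pi_k(\n)$ is at most $\frac12+\frac1{u_0}$.

{\rm(ii)} With $\g$ and the Riemann hypotheses as in Theorem \ref{main3}, the proportion of $\f\in\Pi_k(\n)$ with $L(\frac12,\f\times\g)\ne0$ is at least $\frac54-\frac1{u_0}-o(1)$.
\end{thm}

For fixed $k$ these four numbers are $\frac9{16}$, $\frac{15}{16}$, $1$, and $\frac34$. The last two are $\frac76$ and $\frac7{12}$ in \cite[Theorem 1.3]{HW}.

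\begin{remark}
The density conjecture predicts that Theorem \ref{main1} holds for every $\theta$. We do not go past $\theta=2$, which is also the limit of the results known to us for a single weight and level over $\mathbb Q$. Nor do we reach $\theta=2$ unconditionally.
\end{remark}

We briefly describe the proof and its sources. From \cite{ILS} we take the expansion of Kloosterman sums in multiplicative characters and the splitting of an unweighted average into a short part and a tail. Over $F$ we perform the expansion on the id\`ele class group, which deals with units, ideal classes, and Bessel functions at once. The root number is inserted through the Fricke involution. Without (H1), the character sums are estimated by Heath-Brown's identity, as in \cite{CDFMS}. The new difficulty in part (i) is the tail, because the prime sum of an individual form may be as large as a power of $Q$. Following Kowalski and Michel \cite{KM}, we control the truncation of the symmetric square series by large sieve inequalities. We then combine a fourth moment of the truncation error with a bilinear decomposition of the prime sum.

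\section{Mean values of Hecke characters}

\subsection{Number field setup}
Let $\OF$, $\id$, and $d_F$ be the ring of integers, the different, and the discriminant of $F$, and let $\rho_F=\Res_{s=1}\zeta_F(s)$. Sums run over non-zero integral ideals. The functions $\mu,\varphi,\tau$ have their usual meaning, and $\nu(\m)=\N(\m)\prod_{\p\mid\m}(1+\N(\p)^{-1})$. For an $n$-tuple $x$ we write $\N(x)=\prod x_j$, $\Tr(x)=\sum x_j$, and $J_{k-1}(x)=\prod J_{k_j-1}(x_j)$.

Implied constants may depend on $F,\phi,\eta,k_0,\g$ and other fixed parameters, but not on $k$ or $\n$. We write $A\lle B$ if $A\ll_\epsilon Q^\epsilon B$ for every $\epsilon>0$.

Let $\psi$ be the standard character of $\A/F$, with $\psi_\infty(x)=e(\Tr x)$, and give $\A$ the self-dual measure. Fix a uniformiser at each prime, and let $\ul\ia$ be the resulting finite id\`ele attached to a fractional ideal $\ia$. On $\A^\times$ we use the measure which is $\prod dx_j/|x_j|$ at infinity and gives $\widehat\OF^\times$ volume one.

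Let $\X$ be the group of unitary characters of $\A^\times/F^\times$, with the dual measure $d\chi$. By the class number formula,
\begin{equation}\label{dchi}
d\chi=\frac{dt}{2\pi\rho_F\sqrt{d_F}}\qquad\text{on the line }\chi=|\cdot|^{it}.
\end{equation}
For $\chi\in\X$, let $\cf_\chi$ be the conductor, put $\chi(\ia)=\chi(\ul\ia)$, and define $t_j\in\R$ by $\chi(x)=\prod x_j^{it_j}$ on $\R_+^n$. For a tuple $T$ with all $T_j\ge1$, let
$$
\X(\q,T)=\{\chi\in\X:\ \cf_\chi\mid\q,\ |t_j|\le T_j\text{ for all }j\},\qquad X=\N(\q)\N(T).
$$
These characters have analytic conductor $O(X)$. The following large sieve is of a classical type (cf.\ \cite{Du,Ga}). With $M=1$ it shows that $\X(\q,T)$ has measure $O(X)$.

\begin{lemma}\label{ls1}
If $c_\ia$ is supported on ideals coprime to $\q$ of norm at most $M$, then
$$
\int_{\X(\q,T)}\Big|\sum_\ia c_\ia\chi(\ia)\Big|^2d\chi\ll(X+M)\sum_\ia|c_\ia|^2 .
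$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of id\`eles whose finite part is a unit congruent to $1$ modulo $\q$ and which satisfy $x_j>0$ and $|\log x_j|\le1/T_j$. Its volume $\omega$ is $\gg1/X$, and $|\int_\Omega\chi|\gg\omega$ on $\X(\q,T)$. Apply Plancherel's theorem to the periodisation of $\sum c_\ia1_{\ul\ia\Omega}$. The integral is then $\ll\omega^{-1}\sum|c_\ia|^2r(\ia)$, where $r(\ia)$ counts the pairs $(\alpha,\ia')$ with $\alpha\in F^\times$, $c_{\ia'}\ne0$, and $\alpha\ul\ia\Omega\cap\ul{\ia'}\Omega\ne\emptyset$.

For such a pair, $\ia'=\alpha\ia$, $\alpha-1\in\q\ia^{-1}$, and $|\alpha_j-1|\ll1/T_j$. A box with sides parallel to the axes and volume less than $\N(\q\ia^{-1})$ contains at most one point of $\q\ia^{-1}$. Hence $r(\ia)\ll1+M/X$.
\end{proof}

\subsection{Sums over primes}\label{secHB}
Let $\sum\lambda(\ia)\N(\ia)^{-s}$ be $L(s+iy,\chi)$ or $L(s+iy,\f)$, with analytic conductor at most $C$. By the approximate functional equation \cite[Theorem 5.3]{IK}, its value at $s=\frac12$ is
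\begin{equation}\label{afe}
\ll C^\epsilon\Big(1+\int_\R\Big|\sum_{\N(\ia)\le C^{1/2+\epsilon}}\frac{\lambda(\ia)}{\N(\ia)^{1/2+\epsilon+it}}\Big|e^{-|t|}dt\Big).
\end{equation}

Now let $L(s)=\sum\lambda(\ia)\N(\ia)^{-s}$ be $L(s,\chi)$ or $L(s,\f)$ with finitely many Euler factors removed. Let $P\ge1$, and let $w$ be smooth and supported in $[\frac12,2]$, with $w^{(j)}\ll_j1$. Consider
\begin{equation}\label{defP}
\cP=\sum_\p\lambda(\p)\frac{\log\N(\p)}{\N(\p)^{1/2}}\,w\Big(\frac{\N(\p)}P\Big).
\end{equation}
Including the higher prime powers changes $\cP$ by $O(1)$. If $L_0$ is the Dirichlet series of $1/L$ truncated at norm $(2P)^{1/5}$, then Heath-Brown's identity \cite{HB} reads
$$
-\frac{L'}L=\sum_{j=1}^5(-1)^j\binom5jL'L^{j-1}L_0^j-\frac{L'}L(1-LL_0)^5,
$$
and the last term has no coefficient of norm at most $2P$. We insert a smooth dyadic partition of unity in each variable and apply Mellin inversion to $w$. Up to $O(1)$, this writes $\cP$ as a sum of $O(\log^{10}3P)$ integrals over $y\in\R$, against rapidly decaying weights, of products of at most ten factors
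\begin{equation}\label{factors}
D_i=\sum_\ia c_i(\ia)\N(\ia)^{-1/2-iy}w_0(\N(\ia)/M_i),\qquad\prod_iM_i\asymp P .
\end{equation}
Here $w_0$ is a fixed smooth function supported in $[\frac12,2]$, and $c_i$ is the coefficient sequence of $L$, $L'$, or $L_0$. We call $D_i$ \emph{smooth} in the first two cases. Every factor with $M_i>3P^{1/5}$ is smooth. For a smooth factor, Mellin inversion gives
\begin{equation}\label{smooth}
D_i\ll_A(\log3P)\int_\R|L(\tfrac12+iy+iy')|(1+|y'|)^{-A}dy',
\end{equation}
apart from a polar term $O_A(P(1+|t+y|)^{-A})$ when $\chi=|\cdot|^{it}$.

\begin{lemma}\label{primes}
Let $\cP(\chi)$ be the sum \eqref{defP} over $\p\nmid\q$ with $\lambda=\chi$. Then
$$
\int_{\X(\q,T)}|\cP(\chi)|\,d\chi\ll(XP)^\epsilon\big(X+X^{1/2}P^{3/10}+P^{1/2}\big).
$$
Under {\rm(H1)} the middle term may be omitted.
\end{lemma}

\begin{proof}
Under (H1), the explicit formula gives $\cP(\chi)\ll(XP)^\epsilon$, with an extra term $O(P^{1/2}(1+|t|)^{-2})$ if $\chi=|\cdot|^{it}$. This proves the last assertion.

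In general we may assume that $P$ is large and that $|y|\le P^\epsilon$. The characters $|\cdot|^{it}$ with $|t|\le2P^\epsilon$ contribute $O(P^{1/2+\epsilon})$ trivially. We discard them, after which the polar terms are $O(1)$. By \eqref{afe} and Lemma \ref{ls1}, applied to each conductor dividing $\q$, we have
$$
\int_{\X(\q,T)}|L(\tfrac12+iy,\chi)|^4d\chi\ll X^{1+\epsilon}(1+|y|)^{O(1)}.
$$
So, by \eqref{smooth}, a smooth factor has fourth moment $O((XP)^\epsilon X)$.

Suppose that two of the $M_i$ exceed $3P^{1/5}$, or that one exceeds $P^{2/5}$. These one or two factors are smooth, and the others have total length $O(P^{3/5})$. H\"older's inequality and Lemma \ref{ls1} give the bound $(XP)^\epsilon X^{1/2}(X+P^{3/5})^{1/2}$.

Otherwise, multiply the factors together, starting with the longest, until their total length $M$ first exceeds $P^{2/5}$. Then $M\le3P^{3/5}$. The Cauchy--Schwarz inequality and Lemma \ref{ls1} give the bound $(XP)^\epsilon(X+M)^{1/2}(X+P/M)^{1/2}$, which suffices.
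\end{proof}

\section{Preliminaries on Hilbert modular forms}

From now on, all levels and all lengths of finite sums are $Q^{O(1)}$.

\subsection{Hilbert cusp forms}
Let $\G=\mathrm{PGL}_2$, $\mathrm n(x)=\mat1x01$, and $\mathrm a(y)=\mat y001$, and let $\mathbf U$ be the group of the $\mathrm n(x)$. As in \cite{Sh}, let $K_0(\m)$ consist of the matrices $\mat abcd$ over the finite ad\`eles with $a,d\in\widehat\OF$, $b\in\id^{-1}\widehat\OF$, $c\in\m\id\widehat\OF$, and unit determinant. This group is conjugate to the one used in \cite{HW}. Let $S_k(\m)$ be the space of holomorphic cusp forms of weight $k$ on $\G(F)\backslash\G(\A)/K_0(\m)$. The Fourier coefficients of $\h\in S_k(\m)$ are defined by
$$
\int_{F\backslash\A}\h(\mathrm n(x)\mathrm a(y\ul\ia))\psi(-x)\,dx=\frac{C_\h(\ia)}{\N(\ia)^{1/2}}W^0(y),\qquad W^0(y)=\prod_jy_j^{k_j/2}e^{-2\pi y_j}\quad(y\in\R_+^n).
$$
For primitive $\f$, the $C_\f(\ia)$ are the coefficients of $L(s,\f)$. They are real and satisfy the Hecke relations. By Blasius \cite{Bl}, $\f$ is tempered at every place, so $|C_\f(\ia)|\le\tau(\ia)$. At a ramified prime, $|C_\f(\p)|\le\N(\p)^{-1/2}$.

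By newform theory, $S_k(\m)$ is the orthogonal sum of spaces $S_\f$ with $\f\in\F(\m)$. If $\f$ has level $\m\il^{-1}$, then $S_\f$ has a basis $\{\f|_\ir:\ir\mid\il\}$ with $C_{\f|_\ir}(\ia)=\N(\ir)^{1/2}C_\f(\ia\ir^{-1})$. In particular,
\begin{equation}\label{mult}
C_\h(\ie\ia)=C_\h(\ie)C_\f(\ia)\qquad(\h\in S_\f,\ \ie\mid\m^\infty,\ (\ia,\m)=1).
\end{equation}

Throughout, $\iw$ is either $\OF$ or $\m$. Let $g_\iw$ equal $\mat0{-\ul\id^{-1}}{\ul{\iw\id}}0$ at the primes dividing $\iw$ and the identity elsewhere, and let $\cW_\iw$ be right translation by $g_\iw$. Thus $\cW_\OF$ is the identity and $\cW_\m$ is the Fricke involution. The Atkin--Lehner eigenvalue of a local new vector is the local root number \cite[Sec.~3.2]{Sc}, and a matrix multiplication then gives $\cW_\m(\f|_\ir)=i^{\Tr k}\varepsilon_\f\,\f|_{\il/\ir}$. Hence
\begin{equation}\label{traces}
\tr(\cW_\OF|S_\f)=\tau(\il),\qquad\tr(\cW_\m|S_\f)=i^{\Tr k}\varepsilon_\f\,1_{\il\text{ is a square}} .
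\end{equation}

For an ideal $\ia$, let $\Phi$ be the function on $\G(\A)$ of weight $k$, right invariant under $K_0(\m)$, with
$$
\Phi(\mathrm n(x)\mathrm a(y\ul\ia))=\psi(x)\N(\ia)^{-1/2}W^0(y)\qquad(x\in\A,\ y\in\R_+^n),
$$
and vanishing outside the translates of these elements by $\mathrm{SO}_2(\R)^nK_0(\m)$. We normalise the Haar measure, and with it the inner product on $S_k(\m)$, by $\int_{\mathbf U(\A)\backslash\G(\A)}|\Phi|^2=1$. This measure is independent of $\ia$. It is $\nu(\m)\prod_j(4\pi)^{k_j-1}\Gamma(k_j-1)^{-1}$ times a measure depending only on $F$. The Rankin--Selberg method (cf.\ \cite[Proposition 4.13]{Sh}) therefore gives a constant $\kappa_F>0$ such that
$$
\Res_{s=1}\sum_\ia\frac{C_\h(\ia)\overline{C_{\h'}(\ia)}}{\N(\ia)^s}=\frac{\rho_F\langle\h,\h'\rangle}{\kappa_F\N(k-1)\nu(\m)}\qquad(\h,\h'\in S_k(\m)).
$$
A superscript $\m$ will indicate that the Euler factors at $\m$ are removed. Put
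$$
Z(s,\f)=\sum_{(\ell,\m)=1}\frac{C_\f(\ell^2)}{\N(\ell)^s}=\frac{L^\m(s,\Ad\f)}{\zeta_F^\m(2s)},\qquad V=\kappa_F\N(k-1)\N(\m)\prod_{\p\mid\m}(1-\N(\p)^{-2}),
$$
and $Z(\f)=Z(1,\f)$. Since $\sum_{(\ia,\m)=1}C_\f(\ia)^2\N(\ia)^{-s}=\zeta^\m_F(s)Z(s,\f)$, we obtain from \eqref{mult} that
\begin{equation}\label{RS}
\langle\h,\h'\rangle=VZ(\f)\sum_{\ie\mid\m^\infty}\frac{C_\h(\ie)\overline{C_{\h'}(\ie)}}{\N(\ie)}\qquad(\h,\h'\in S_\f).
\end{equation}
We shall use the standard bounds $1\lle Z(\f)\lle1$; see \cite{HL} and, over number fields, \cite[Lemma 3]{BH}.

\subsection{Petersson trace formula with the Fricke involution}
With $\h$ running over an orthonormal basis of $S_k(\m)$, and with $y,y'\in\widehat\OF$, set
$$
\Delta^\iw_\m(\ia,\ib)=\sum_\h\overline{C_\h(\ia)}\,C_{\cW_\iw\h}(\ib),\qquad S(y,y';\ic)=\varphi(\ic)\int_{\widehat\OF^\times}\psi\Big(\frac{yr^{-1}+y'r}{\ul{\ic\id}}\Big)d^\times r .
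$$
For $\iw=\OF$, the next formula is a version of the one due to Trotabas \cite{Tr}. We give a proof because we need the case $\iw=\m$ with its exact constant.

\begin{prop}\label{pet}
We have
$$
\Delta^\iw_\m(\ia,\ib)=1_{\iw=\OF}1_{\ia=\ib}+\frac{(2\pi)^ni^{\Tr k}}{\sqrt{d_F\N(\iw)}}\sum_{\substack{\ic\subset\m\iw^{-1}\\(\ic,\iw)=1}}K(\ia,\ib;\ic),
$$
where, with $\xi=\ul{\iw\ic^2\id^2\ia^{-1}\ib^{-1}}$ and $\alpha_f$ the image of $\alpha$ in the finite id\`eles,
$$
K(\ia,\ib;\ic)=\frac1{\N(\ic)}\sum_{\substack{\alpha\in F\text{ totally positive}\\\alpha_f\xi\in\widehat\OF^\times}}S(\alpha_f\xi\ul\ia,\ul\ib;\ic)\,J_{k-1}(4\pi\sqrt\alpha).
$$
\end{prop}

\begin{proof}
Let $\mathbf P(g)=\sum_{\gamma\in\mathbf U(F)\backslash\G(F)}\Phi(\gamma g)$. We deal with convergence at the end. Unfolding gives $\langle\h,\mathbf P\rangle=C_\h(\ia)$, so $\Delta_\m^\iw(\ia,\ib)=C_{\cW_\iw\mathbf P}(\ib)$. By the Bruhat decomposition, with $g=\mathrm a(y\ul\ib)g_\iw$,
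\begin{equation}\label{bruhat}
\frac{W^0(y)}{\N(\ib)^{1/2}}\Delta_\m^\iw(\ia,\ib)=\Phi(g)+\sum_{\alpha\in F^\times}\int_\A\Phi\big(\mat0{-\alpha}1xg\big)\psi(-x)\,dx .
\end{equation}
The first term gives the diagonal, and the integrals factor over the places. At a real place the integral vanishes unless $\alpha>0$. It then equals (see \cite[Sec.~14.2]{IK})
$$
(\alpha y)^{k/2}\int_\R(x+iy)^{-k}e\Big(\frac{-\alpha}{x+iy}-x\Big)dx=2\pi i^k\alpha^{1/2}J_{k-1}(4\pi\sqrt\alpha)\,y^{k/2}e^{-2\pi y}.
$$

At a prime $\p$, let $b,\delta,m$ be the components of $\ul\ib,\ul\id,\ul\iw$. If $\p\nmid\iw$, the argument of $\Phi$ is $\mat0{-\alpha}bx$. Comparing bottom rows and determinants, we see that it lies in the support exactly when two conditions hold. First, $a=\alpha c^2\delta^2/b$ generates $\ia_\p$ for some power $c\in\m_\p$ of the uniformiser. Secondly, $x=zr$ with $z=b/(c\delta)$ and $r\in\OF_\p$, where $r$ is a unit if $c\ne1$. The argument is then
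$$
z\,\mathrm n\Big(\frac{-a}{c\delta r}\Big)\mathrm a(a)\mat{1/r}0{c\delta}r\quad(c\ne1),\qquad z\,\mathrm a(a)\mat0{-1/\delta}\delta r\quad(c=1).
$$
If $\p\mid\iw$, the argument is $\mat{-\alpha m\delta}0{xm\delta}{-b/\delta}$. It lies in the support exactly when $a=\alpha m\delta^2/b$ generates $\ia_\p$ and $x=zr$ with $z=b/\delta$ and $r\in\OF_\p$. It then equals $z\,\mathrm a(a)\mat{-1}0{rm\delta}{-1}$.

In all cases $az^2=\alpha bm$. As $\widehat\OF$ has volume $d_F^{-1/2}$, the product of the finite integrals is
$$
(d_F\N(\alpha\ib\iw))^{-1/2}\N(\ic)^{-1}S(\alpha_f\xi\ul\ia,\ul\ib;\ic).
$$
This gives the stated formula.

To justify the computation, including when some $k_j=2$, we use Hecke's trick. Constants in this paragraph may depend on $k,\m,\ia,\ib$. Define $\mathbf P_s$ for $0<s\le1$ by replacing $W^0(y)$ with $W^0(y)\N(y)^s$. The integral of the absolute value at the $j$th real place is $O(\alpha_j^{\vartheta_j}y_j^{1-\vartheta_j})$ for any $\frac12<\vartheta_j<1+s$, uniformly in $s$. Taking $\vartheta_j$ smaller when $\alpha_j>1$ than when $\alpha_j\le1$ makes the sum over units converge. We now unfold $\|\mathbf P_s\|^2$ and use \eqref{bruhat}. Exponents in $(1,1+s)$ and the trivial bound for $S$ show that $\mathbf P_s$ converges absolutely in $L^2$. Exponents in $(\frac34,1)$ and Weil's bound
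\begin{equation}\label{weil}
S(\alpha_f\xi\ul\ia,\ul\ib;\ic)\ll_{F,\epsilon}\N((\ia,\ib,\ic))^{1/2}\N(\ic)^{1/2+\epsilon}
\end{equation}
show that $\|\mathbf P_s\|=O(1)$ as $s\to0$. Each lowering operator sends $\mathbf P_s$ to $s$ times a Poincar\'e series whose terms have the same absolute values and the same finite parts, so the image has norm $O(s)$. A weak limit $\mathbf P$ of the $\mathbf P_s$ is thus holomorphic and square-integrable, and hence lies in $S_k(\m)$. The identities $\langle\h,\mathbf P\rangle=C_\h(\ia)$ and \eqref{bruhat} follow by dominated convergence.
\end{proof}

Since $|J_{k_j-1}(x)|\le\min(1,x)$, the sum of $|J_{k-1}(4\pi\sqrt\alpha)|$ over a coset of the totally positive units is $O(\N(\alpha)^{2/5})$. With \eqref{weil}, this gives $K(\ia,\ib;\ic)\ll\N(\ia\ib)\N(\ic)^{-5/4}$, uniformly in $k$. \emph{We shall therefore always truncate the sum over $\ic$ at a large fixed power of $Q$}, with a negligible error.

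\subsection{Expansion in Hecke characters}
Put $\ic_\ia=\ic/(\ia,\ic)$ and
$$
G(\chi,\ic)=\int_{\widehat\OF^\times}\chi(r)\psi(r/\ul{\ic\id})\,d^\times r .
$$
This is a product of local Gauss integrals. Let $q=\N(\p)$, $\p^a\|\ic$, and $\p^e\|\cf_\chi$. If $e\ge1$, the local factor vanishes unless $a=e$, when its modulus is $q^{a/2}/\varphi(\p^a)$. If $e=0$, it is $1$, $-1/(q-1)$, or $0$ according as $a=0$, $a=1$, or $a\ge2$. Hence $G(1,\ic)=\mu(\ic)/\varphi(\ic)$, and for any $\ic$ and $\ic'$,
\begin{equation}\label{gauss}
|G(\chi,\ic')G(\chi,\ic)|\le1_{\cf_\chi\mid\ic}\,\N(\ic)/\varphi(\ic)^2 .
\end{equation}
For $\kappa\ge k_0$ and fixed $0<\sigma<\frac{k_0-1}2$, we also have, at $s=-\sigma+it$ and uniformly in $\kappa$,
\begin{equation}\label{mellin}
\widetilde J_\kappa(s):=\int_0^\infty J_{\kappa-1}(4\pi\sqrt x)x^s\frac{dx}x=(2\pi)^{-2s}\frac{\Gamma(\frac{\kappa-1}2+s)}{\Gamma(\frac{\kappa+1}2-s)}\ll(\kappa+|t|)^{-1-2\sigma}.
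\end{equation}
The choice $k_0=2$ is always allowed.

\begin{lemma}\label{expand}
For $0<\sigma<\frac{k_0-1}2$, we have
$$
K(\ia,\ib;\ic)=\frac{\varphi(\ic)}{\N(\ic)}\Big(\frac{\N(\ia\ib)}{d_F^2\N(\iw\ic^2)}\Big)^\sigma\int_\X\chi(\ia\ib)\overline\chi(\iw\ic^2\id^2)\,G(\chi,\ic_\ia)G(\chi,\ic_\ib)\prod_j\widetilde J_{k_j}(-\sigma+it_j)\,d\chi .
$$
\end{lemma}

\begin{proof}
Define $h$ on $\A^\times$ by $h(x)=|x|^{-\sigma}J_{k-1}(4\pi\sqrt{x_\infty})S(x_f\ul\ia,\ul\ib;\ic)$ on $\R_+^n\times\widehat\OF^\times$, and by zero elsewhere. Then $\N(\ic)K(\ia,\ib;\ic)=|\xi|^\sigma\sum_{\alpha\in F^\times}h(\alpha\xi)$. Opening $S$ and substituting $x_f\mapsto x_fr$, we find
$$
\int_{\A^\times}h(x)\chi(x)\,d^\times x=\varphi(\ic)G(\chi,\ic_\ia)G(\chi,\ic_\ib)\prod_j\widetilde J_{k_j}(-\sigma+it_j).
$$
The function $h$ decays exponentially in each $|\log x_j|$, so its periodisation is continuous and integrable. Its transform is integrable by \eqref{gauss} and \eqref{mellin}. The lemma follows by Fourier inversion on $\A^\times/F^\times$.
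\end{proof}

For any function $\Theta\ge0$ on $\X$, the bounds \eqref{gauss} and \eqref{mellin} give
\begin{equation}\label{dyadic}
\int_\X\Theta(\chi)\Big|G(\chi,\q')G(\chi,\q)\prod_j\widetilde J_{k_j}(-\sigma+it_j)\Big|d\chi\lle\sum_T\frac{\N(T)^{-2\sigma}}{\N(\q)\N(T)}\int_{\X(\q,T)}\Theta(\chi)\,d\chi,
\end{equation}
where each $T_j$ runs over $k_j,2k_j,4k_j,\dots$. Taking $\Theta=1$, we obtain
\begin{equation}\label{trivK}
K(\ia,\ib;\ic)\lle\Big(\frac{\N(\ia\ib)}{\N(\iw\ic^2)\N(k)^2}\Big)^\sigma .
\end{equation}

\subsection{Explicit formula}
The completed $L$-function of $\f\in\Pi_k(\n)$ is
$$
(d_F^2\N(\n))^{s/2}\prod_j(2\pi)^{-s}\Gamma\big(s+\tfrac{k_j-1}2\big)\cdot L(s,\f).
$$
At $\p\nmid\n$, the squares of the Satake parameters have sum $C_\f(\p^2)-1$. The explicit formula \cite[Theorem 5.12]{IK} and Mertens' theorem for $F$ therefore give, unconditionally,
\begin{equation}\label{EF}
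D(\f;\phi)=\widehat\phi(0)+\frac12\phi(0)-\frac2{\log R}\big(\cS_1(\f)+\cS_2(\f)\big)+O\Big(\frac{\log\log Q}{\log Q}\Big),
\end{equation}
where
$$
\cS_j(\f)=\sum_{\p\nmid\n}C_\f(\p^j)\frac{\log\N(\p)}{\N(\p)^{j/2}}\,\widehat\phi\Big(\frac{j\log\N(\p)}{\log R}\Big).
$$
The ramified primes have been absorbed using $\sum_{\p\mid\n}\log\N(\p)/\N(\p)\ll\log\log Q$.

\section{Some technical lemmas}

All results of this section are unconditional.

\subsection{Three large sieve inequalities}

\begin{lemma}\label{ls2}
For $\q\mid\n$ and any coefficients $c_\ia$, we have
$$
\sum_{\f\in\F(\q)}\Big|\sum_{\N(\ia)\le M}c_\ia C_\f(\ia)\Big|^2\lle(\N(\q)\N(k)+M)\sum|c_\ia|^2 .
$$
In particular, $|\F(\q)|\lle\N(\q)\N(k)$.
\end{lemma}

\begin{proof}
Multiply $\q$ by a positive integer to get $\m$ with $\N(\m)\N(k)\asymp\N(\q)\N(k)+M$. The forms $\f$ are orthogonal in $S_k(\m)$, and $\langle\f,\f\rangle\lle\N(\m)\N(k)$ by \eqref{RS}. By positivity, it suffices to prove that $\sum_{\ia,\ib}\overline{c_\ia}c_\ib\Delta_\m^\OF(\ia,\ib)\lle\sum|c_\ia|^2$.

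The diagonal is acceptable. For a given $\ic\subset\m$, Lemma \ref{expand} separates $\ia$ from $\ib$. Split both sums according to the values of $\ic_\ia$ and $\ic_\ib$, and apply the Cauchy--Schwarz inequality. If $\ic_\ia=\ic'$, then $\ia=\ia'\ic/\ic'$ with $(\ia',\ic')=1$ and $\N(\ia')\ll\N(\ic')\N(k)$. By \eqref{dyadic} and Lemma \ref{ls1}, the contribution of $\ic$ is thus $\lle(M/(\N(\ic)\N(k)))^{2\sigma}\sum|c_\ia|^2$. Now take $2\sigma=1-\epsilon$ and sum over $\ic$.
\end{proof}

\begin{lemma}\label{lsCM}
If $c_\ia$ is supported on ideals coprime to $\n$ of norm at most $M$, then
$$
\sum_{\substack{\f\in\F(\n)\\\f\text{ dihedral}}}\Big|\sum_\ia c_\ia C_\f(\ia)\Big|^2\lle\big(M+(QM)^{1/2}\big)\sum|c_\ia|^2 .
$$
In particular, the number of dihedral forms in $\F(\n)$ is $\lle Q^{1/2}$.
\end{lemma}

\begin{proof}
A dihedral $\f$ is induced from a Hecke character $\Psi$, of conductor $\cf$, of a totally imaginary quadratic extension $E/F$, and its level is $\id_{E/F}\N_{E/F}(\cf)$. The weight leaves $2^n$ choices for $\Psi_\infty$, and the central character determines $\Psi$ on $\A^\times$. There are $\lle1$ triples $(E,\cf,\Psi_\infty)$, and we fix one.

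The quotient of two admissible $\Psi$ is a character of the group $\mathcal C$ of ray classes of $E$ modulo $\cf$, taken modulo the classes of ideals of $F$. Put $\cf_0=\cf\cap F$ and $D=|d_E|^{1/2}\N(\cf)/\N(\cf_0)$, where each ideal has its absolute norm in its own field. Then
$$
|\mathcal C|\le h_E\,|(\OF_E/\cf)^\times|/\varphi(\cf_0)\lle D,\qquad D\le(|d_E|\N(\cf))^{1/2}\ll Q^{1/2},
$$
because $\cf\mid\cf_0\OF_E$. Since $C_\f(\ia)=\sum_{\N_{E/F}\mathfrak A=\ia}\Psi(\mathfrak A)$, orthogonality on $\mathcal C$ reduces the lemma to the following claim: each class contains $O(M/D+M^{1/2})$ integral ideals of norm at most $M$.

Such an ideal is $\alpha\mathfrak B$, where $\mathfrak B$ is one of $h_F$ fixed ideals coprime to $\cf$, and $\alpha\in\mathfrak B^{-1}$ is congruent modulo $\cf$ to an element of $\OF$. These conditions on $\alpha$ define an $\OF$-lattice in $\mathbb C^n$ of covolume $\asymp D/\N(\mathfrak B)$. After multiplication by a unit of $F$, each $\alpha$ lies in a fixed ball about $0$ of volume $O(M/\N(\mathfrak B))$. If two of the $\alpha$ are linearly independent over $F$, then a bounded dilate of the ball contains $2n$ independent lattice vectors, and so it contains $O(M/D)$ lattice points. Otherwise all the ideals have the form $\ia\mathfrak A_0$, with $\mathfrak A_0$ fixed and integral and $\ia\subset\OF$. As $\N(\ia)^2\le M$, there are $O(M^{1/2})$ of them.
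\end{proof}

The next lemma uses the duality method of Duke and Kowalski \cite{DK}, together with the positivity coming from Cauchy's identity (cf.\ \cite{BTZ}). Let $A_\f(\ell)$ denote the coefficients of $L(s,\Ad\f)$.

\begin{lemma}\label{lsAd}
Let $\m\mid\n$. If $b_\ell$ is supported on ideals coprime to $\m$ of norm at most $M$, then
$$
\sum_{\substack{\f\in\F(\m)\\\f\text{ non-dihedral}}}\Big|\sum_\ell b_\ell A_\f(\ell)\Big|^2\lle(M+Q^4)\sum|b_\ell|^2 .
$$
\end{lemma}

\begin{proof}
Here $\Ad\f$ is cuspidal \cite{GJ}. So $L(s,\Ad\f\times\Ad\f')$ is entire unless $\Ad\f\simeq\Ad\f'$, when it has a simple pole at $s=1$. By \cite[Theorem 4.1.2]{Ra}, the latter means that $\f'$ is a twist of $\f$. The twisting character has order at most two and is unramified outside $\m\infty$, so each $\f$ has $\lle1$ such partners.

We claim that the analytic conductor of this $L$-function is $O(Q^6)$. At a real place, the parameter is a sum of three characters and three two-dimensional representations, which contribute $O(k_j^6)$. If $\p\|\m$, inertia acts trivially and the kernel of the monodromy operator has dimension at least three, so the conductor exponent is at most $6$. Suppose $\p^a\|\m$ with $a\ge2$. The parameters of $\f$ and $\f'$ have trivial determinant, so each has two equal ramification breaks, of size at most $a/2-1$. The nine-dimensional parameter then has Swan conductor at most $9(a/2-1)$, and conductor exponent at most $9a/2$. This proves the claim.

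Let $A_{\f,\f'}(\ell)$ be the coefficients of $L^\m(s,\Ad\f\times\Ad\f')$. Fix a smooth $U:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Shifting a Mellin integral to $\Re s=\epsilon$ and using the convexity bound, we get
$$
\sum_\ell A_{\f,\f'}(\ell)U(\N(\ell)/M)\lle M1_{\Ad\f\simeq\Ad\f'}+Q^3 .
$$
For $(\ell,\m)=1$, Cauchy's identity writes $A_{\f,\f'}(\ell)$ as a sum of terms $s(\f)\overline{s(\f')}$, where each $s$ is a product of Schur polynomials in the Satake parameters. One of these terms is $A_\f(\ell)A_{\f'}(\ell)$. For any numbers $z_\f$, it follows that
$$
\sum_{\substack{\N(\ell)\le M\\(\ell,\m)=1}}\Big|\sum_\f z_\f A_\f(\ell)\Big|^2\le\sum_{\f,\f'}z_\f\overline{z_{\f'}}\sum_\ell A_{\f,\f'}(\ell)U(\N(\ell)/M)\lle(M+Q^4)\sum|z_\f|^2 .
$$
Duality completes the proof.
\end{proof}

\subsection{Truncating the symmetric square series}
Let $\m\mid\n$ and $0<Y\le Q$. With $U$ as above, put
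$$
Z_Y(\f)=\sum_{(\ell,\m)=1}\frac{C_\f(\ell^2)}{\N(\ell)}U\Big(\frac{\N(\ell)}Y\Big),\qquad E_Y(\f)=Z(\f)-Z_Y(\f).
$$
Note that $E_Y(\f)\lle1$.

\begin{lemma}\label{tail}
{\rm(a)} For $\q\mid\m$, we have $\sum_{\f\in\F(\q)}|E_Y(\f)|^4\lle\N(\q)\N(k)Y^{-2}+Q^{2/3}$.

{\rm(b)} If $Y\ge Q^{1/12}$, then the sum of $|E_Y(\f)|^{96}$ over non-dihedral $\f\in\F(\m)$ is $\lle1$.
\end{lemma}

\begin{proof}
We may assume $Y\ge1$. The function $L(s,\Ad\f)$ is entire, also for dihedral $\f$. A contour shift to $\Re s=\frac34$ thus gives $E_L(\f)\ll Q^{O(1)}L^{-1/4}$ for all $L\geq 1$. It therefore suffices to prove the bounds for $z_L=Z_{2L}-Z_L$ with $Y\le L\le Q^{O(1)}$.

Fix $r\ge1$. We have $C_\f(\p^{2a})C_\f(\p^{2b})=\sum_{|a-b|\le c\le a+b}C_\f(\p^{2c})$ for $\p\nmid\m$. So $\prod_{i\le r}C_\f(\ell_i^2)$ is a sum of $\lle1$ terms $C_\f(\ell^2)$. In each term, $\ell$ divides $\prod\ell_i$, and every prime dividing $\prod\ell_i$ exactly once divides $\ell$. Thus $\ell^{-1}\prod\ell_i$ is a divisor of $\ell^\infty$ times a square-full ideal. For given $\ell$, this leaves $\lle(L^r/\N(\ell))^{1/2}$ tuples with all $\N(\ell_i)\asymp L$. Hence
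$$
z_L(\f)^r=\sum_{\N(\ell)\ll L^r}b_\ell C_\f(\ell^2),\qquad b_\ell\lle(L^r\N(\ell))^{-1/2},\qquad\sum|b_\ell|^2\lle L^{-r}.
$$
Since $C_\f(\ell^2)=\sum_{\ir^2\ell'=\ell}\mu(\ir)A_\f(\ell')$, there is also an expansion in the $A_\f(\ell)$ with the same bounds. Lemmas \ref{ls2} and \ref{lsAd} now give
\begin{equation}\label{moments}
\sum_{\f\in\F(\q)}|z_L(\f)|^{2r}\lle\frac{\N(\q)\N(k)}{L^r}+L^r,\qquad\sum_{\f\text{ non-dihedral}}|z_L(\f)|^{2r}\lle1+\frac{Q^4}{L^r}.
\end{equation}
The second estimate with $r=48$ proves (b).

For (a), if $L\le Q^{1/3}$ we use the first estimate with $r=2$. If $Q^{1/3}<L\le Q^{2/3}$, we use it with $r=1$, together with $z_L\lle1$. If $L>Q^{2/3}$, the second estimate with $r=6$ and H\"older's inequality bound the non-dihedral contribution by $\lle|\F(\q)|^{2/3}\lle Q^{2/3}$. The dihedral forms contribute $\lle Q^{1/2}$ by Lemma \ref{lsCM}.
\end{proof}

\subsection{Unweighted sums over primitive forms}\label{secsplit}
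Let $\cA(\f)=\sum_\ia x_\ia C_\f(\ia)$ be a finite sum over ideals coprime to $\n$, with $x_\ia\ll1$. For $\m\mid\n$, put
$$
\cT_\m^\iw=\sum_{\f\in\F(\m)}\tr(\cW_\iw|S_\f)\cA(\f).
$$
By \eqref{traces} and M\"obius inversion,
\begin{equation}\label{mob}
\sum_{\f\in\Pi_k(\n)}\cA(\f)=\sum_{\il\m=\n}(\mu*\mu)(\il)\cT_\m^\OF,\qquad\sum_{\f\in\Pi_k(\n)}\varepsilon_\f\cA(\f)=i^{\Tr k}\sum_{\ir^2\m=\n}\mu(\ir)\cT_\m^\m .
\end{equation}
For $\ie\mid\m^\infty$, let
$$
\omega_\f(\ie)=\frac V{\N(\ie)}\sum_\h\overline{C_\h(\ie)}C_{\cW_\iw\h}(\ie),
$$
where $\h$ runs over an orthonormal basis of $S_\f$. By \eqref{RS}, we have $\tr(\cW_\iw|S_\f)=Z(\f)\sum_\ie\omega_\f(\ie)$. Fix $0<\beta\le\frac16$, and for each $\ie$ set
\begin{equation}\label{HY}
H=\N(\m)\N(k)/\N(\ie)\le Q,\qquad Y=Q^\beta(H/Q)^{1/2}.
\end{equation}
Writing $Z=Z_Y+E_Y$ and using \eqref{mult}, we obtain $\cT_\m^\iw=\sum_{\ie\mid\m^\infty}(\cT'_\ie+\cT^\infty_\ie)$, where
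\begin{align}
\cT'_\ie&=\frac V{\N(\ie)}\sum_{(\ell,\m)=1}\frac{U(\N(\ell)/Y)}{\N(\ell)}\sum_\ia x_\ia\Delta_\m^\iw(\ie\ell^2,\ie\ia),\label{Tprime}\\
\cT^\infty_\ie&=\sum_{\f\in\F(\m)}\omega_\f(\ie)E_Y(\f)\cA(\f).\notag
\end{align}
Note that $V/\N(\ie)\asymp H$. Also, $\cT'_\ie=0$ unless $Y\ge\frac12$, that is, unless $H\ge\frac14Q^{1-2\beta}$.

\begin{lemma}\label{omega}
If $\f$ has level $\m\il^{-1}$, then $\omega_\f(\ie)\lle\tau(\ie)^2\min(1,\N(\il)/\N(\ie))$.
\end{lemma}

\begin{proof}
Let $\h=\sum_{\ir\mid\il}y_\ir\f|_\ir$ be a unit vector. For a tuple $z=(z_\p)_{\p\mid\m}$ with $|z_\p|=1$, we have
$$
\sum_{\ie\mid\m^\infty}\frac{C_\h(\ie)}{\N(\ie)^{1/2}}z^\ie=\Big(\sum_\ir y_\ir z^\ir\Big)\prod_{\p\mid\m}\ \sum_{j\ge0}\frac{C_\f(\p^j)}{\N(\p)^{j/2}}z_\p^j .
$$
Each Euler factor has modulus at least $\frac14$. Parseval's identity and \eqref{RS} give $\sum|y_\ir|^2\lle1/V$. Therefore $|C_\h(\ie)|^2\lle\tau(\ie)^2\N((\ie,\il))/V$. The same bound holds for the unit vector $\cW_\iw\h$, and $\dim S_\f\lle1$.
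\end{proof}

Since $\sum_{\ie\mid\m^\infty}\N(\ie)^{-\epsilon}\lle1$, the lemma allows us to discard all $\ie$ whose norm exceeds a large fixed power of $Q$. Only $\lle1$ ideals $\ie$ remain. For each of them, put $\Xi_\f=|\omega_\f(\ie)E_Y(\f)|\lle1$. Grouping the forms by level and applying Lemma \ref{tail}(a), we find
\begin{equation}\label{Xi4}
\sum_{\f\in\F(\m)}\Xi_\f^4\lle\sum_{\il\mid\m}\min\Big(1,\frac{\N(\il)}{\N(\ie)}\Big)\Big(\frac{\N(\m)\N(k)}{\N(\il)Y^2}+Q^{2/3}\Big)\lle\frac H{Y^2}+Q^{2/3}\ll Q^{1-2\beta}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{Xi1}
\sum_{\f\in\F(\m)}\Xi_\f\lle Q^{1-\beta/2},\qquad\text{and so}\qquad\cT_\ie^\infty\lle Q^{1-\beta/2}\max_{\f\in\F(\m)}|\cA(\f)| .
\end{equation}

Let $\varphi^*(\n)=\sum_{\ir^2\m=\n}\mu(\ir)\varphi(\m)$. A comparison of Euler factors shows that $\varphi^*=\mu*\mu*\nu$ and $\varphi^*\asymp\varphi$.

\begin{prop}\label{dim}
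If $(\ia,\n)=1$ and $\N(\ia)\le Q^{1/2}$, then
$$
\sum_{\f\in\Pi_k(\n)}C_\f(\ia^2)=\frac{\kappa_F\N(k-1)\varphi^*(\n)}{\N(\ia)}+O(Q^{\frac{11}{12}+\epsilon}),\qquad\sum_{\f\in\Pi_k(\n)}\varepsilon_\f C_\f(\ia^2)\ll\frac{\N(k)}{\N(\ia)}+Q^{\frac{11}{12}+\epsilon}.
$$
In particular, $|\Pi_k(\n)|\asymp\N(k)\varphi(\n)\gg Q/\log\log Q$ for large $Q$.
\end{prop}

\begin{proof}
Take $\beta=\frac16$, so that $\cT^\infty_\ie\lle Q^{11/12}$. By \eqref{trivK} with $2\sigma=1-\epsilon$, the Kloosterman terms in \eqref{Tprime} contribute $\lle Y\N(\ia)\le Q^{2/3}$, for either choice of $\iw$.

The diagonal occurs only for $\iw=\OF$ and $\ell=\ia$. If $U(\N(\ia)/Y)\ne1$, then $V/\N(\ie\ia)\ll H/Y\le Q^{5/6}\N(\ie)^{-1/2}$. So the diagonal terms sum to
$$
\frac V{\N(\ia)}\sum_{\ie\mid\m^\infty}\frac1{\N(\ie)}+O(Q^{5/6+\epsilon})=\frac{\kappa_F\N(k-1)\nu(\m)}{\N(\ia)}+O(Q^{5/6+\epsilon}).
$$
Now apply \eqref{mob}. In the signed sum, only $\m=\OF$ has a diagonal term.
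\end{proof}

\section{1-level density for $L(s,\f)$: proof of Theorem \ref{main1}}

\subsection{Squares of primes}\label{secsq}
The primes in $\cS_2$ have norm at most $Q^{1-\eta/2}$. By Proposition \ref{dim}, those of norm at most $Q^{1/2}$ contribute $O(|\Pi_k(\n)|)$ to both $\sum_\f\cS_2(\f)$ and $\sum_\f\varepsilon_\f\cS_2(\f)$. For the part of $\cS_2$ with $\N(\p)\asymp L>Q^{1/2}$, Lemma \ref{ls2} bounds the second moment over $\f$ by $\lle(Q+L^2)/L\ll Q^{1-\eta/2}$. By the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{S2}
\sum_{\f\in\Pi_k(\n)}\cS_2(\f)\ll|\Pi_k(\n)|,\qquad\sum_{\f\in\Pi_k(\n)}\varepsilon_\f\cS_2(\f)\ll|\Pi_k(\n)| .
\end{equation}

\subsection{The Kloosterman terms}
A smooth partition of unity splits $\cS_1(\f)$ into $O(\log Q)$ sums $\cP(\f)=\sum_{\p\nmid\n}x_\p C_\f(\p)$ of the form \eqref{defP}, with $P\ll Q^{\theta-\eta}$. Take $\cA=\cP$ and $\iw=\OF$ in Section \ref{secsplit}. By \eqref{EF}, \eqref{mob}, and \eqref{S2}, the theorem will follow once we show that $\cT'_\ie$ and $\cT_\ie^\infty$ are $O(Q^{1-c})$ for some fixed $c>0$, uniformly in $\m$ and $\ie$.

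\begin{lemma}\label{kloos}
We have
$$
\cT'_\ie\lle H\Big(\frac{YP^{1/2}}H\Big)^{k_0-1}\Big(1+\frac{P^{3/10}}{H^{1/2}}+\frac{P^{1/2}}H\Big).
$$
Under {\rm(H1)} the term $P^{3/10}H^{-1/2}$ may be omitted.
\end{lemma}

\begin{proof}
There is no diagonal term, since $\p\ne\ell^2$. Fix $\ell$ and $\ic\subset\m$. If $\p\nmid\ic$, then $\ic_{\ie\p}$ equals $\q:=\ic_\ie$, which is independent of $\p$. Lemma \ref{expand} therefore places the sum $\sum_{\p\nmid\ic\n}x_\p\N(\p)^\sigma\chi(\p)$ inside the integral. This sum is $P^\sigma(\cP(\chi)+O(Q^\epsilon))$, where $\cP(\chi)$ is formed with the weight $x^\sigma w(x)$. In \eqref{dyadic} we have $\N(\q)\N(T)\ge H$, so Lemma \ref{primes} gives
$$
\sum_{\p\nmid\ic\n}x_\p K(\ie\ell^2,\ie\p;\ic)\lle\Big(\frac{\N(\ie\ell)P^{1/2}}{\N(\ic)\N(k)}\Big)^{2\sigma}\Big(1+\frac{P^{3/10}}{H^{1/2}}+\frac{P^{1/2}}H\Big).
$$
By \eqref{trivK}, the $O(\log Q)$ primes dividing $\ic$ satisfy this bound even without the last factor. We take $2\sigma=k_0-1-\epsilon$ and sum over $\ic$ and $\ell$.
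\end{proof}

\subsection{Proof of parts (ii) and (iii)}
Under (H2) we have $\cP(\f)\lle1$ for all $\f\in\F(\n)$. Hence $\cT^\infty_\ie\lle Q^{1-\beta/2}$ by \eqref{Xi1}. In $\cT_\ie'$ we have $H\gg Q^{1-2\beta}$, $Y\le Q^\beta$, and $P^{1/2}\ll Q$. Lemma \ref{kloos} thus gives
$$
\cT'_\ie\ll Q^{1+O(\beta)}\Big(\frac{P^{1/2}}Q\Big)^{k_0-1}\Big(1+\frac{P^{3/10}}{Q^{1/2}}\Big),
$$
and the last factor is absent under (H1). For $\theta=2-\frac1{5k_0-2}$, one checks that $(k_0-1)(1-\frac\theta2)=\frac{3\theta}{10}-\frac12>0$. In both (ii) and (iii), it follows that $\cT'_\ie\ll Q^{1-\eta/2+O(\beta)}$. It remains to choose $\beta$ small in terms of $\eta$ and $k_0$.

\subsection{Proof of part (i)}
Now $P\ll Q^{5/3-\eta}$. We take $k_0=2$ and $\beta=\frac16$, so that $Y=H^{1/2}Q^{-1/3}$. In $\cT'_\ie$ we have $Q^{2/3}\ll H\le Q$, and Lemma \ref{kloos} gives
$$
\cT'_\ie\lle Q^{1/6}P^{1/2}+Q^{-1/3}P^{4/5}+Q^{-2/3}P\ll Q^{1-\eta/2}.
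$$
It remains to bound $\sum_{\f\in\F(\m)}\Xi_\f|\cP(\f)|$.

By a \emph{polynomial of length $M$} we mean a sum
$$
B(\f)=\sum_{\substack{\N(\ia)\ll M\\(\ia,\n)=1}}\frac{c_\ia C_\f(\ia)}{\N(\ia)^{1/2}},
$$
with $c_\ia\lle1$ independent of $\f$. By the Hecke relations, the product of two polynomials has coefficients $\sum_\ir\N(\ir)^{-1}\sum_{\ia_1\ia_2=\ia}c_{\ia_1\ir}c'_{\ia_2\ir}\lle1$. So it is again a polynomial, and lengths multiply.

\begin{lemma}\label{short}
If $B$ is a polynomial of length $M\ll Q^{5/6}$, then $\sum_{\f\in\F(\m)}\Xi_\f|B(\f)|^2\lle Q^{1-1/500}$.
\end{lemma}

\begin{proof}
Suppose first that $H\le Q^{5/6}$. Group the forms by level as in \eqref{Xi4}. Lemmas \ref{ls2} and \ref{omega} then bound the sum by $\lle H+M\ll Q^{5/6}$.

Suppose now that $H>Q^{5/6}$, so that $Y\ge Q^{1/12}$. The dihedral forms contribute $\lle Q^{11/12}$ by Lemma \ref{lsCM}. The forms with $\Xi_\f\le Q^{-1/500}$ contribute $\lle Q^{1-1/500}$ by Lemma \ref{ls2}. By Lemma \ref{tail}(b), only $O(Q^{1/5})$ forms remain. By the Cauchy--Schwarz inequality and Lemma \ref{ls2} applied to $B^2$, they contribute $\lle Q^{1/10}(Q+M^2)^{1/2}\ll Q^{14/15}$.
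\end{proof}

We apply the decomposition of Section \ref{secHB} to $L^\n(s,\f)$. By \eqref{Xi1}, its error $O(1)$ is acceptable and we may assume that $P$ is large. The coefficient of $1/L^\n(s,\f)$ at $\ia_1\ia_2^2$ is $\mu(\ia_1)C_\f(\ia_1)$ when $\ia_1\ia_2$ is square-free and coprime to $\n$, and all other coefficients vanish. Hence every factor $D_i$ in \eqref{factors} is a polynomial of length $M_i$.

We can write $\prod D_i=AB$, with lengths satisfying $M_AM_B\asymp P$ and $M_B\ll P^{1/2}\ll Q^{5/6}$, in such a way that either $A$ is a single smooth factor or $M_A\ll P^{2/3}$. Indeed, if some $M_i>P^{2/3}$, take $A=D_i$. Otherwise, multiply the factors together, starting with the longest, until the length first reaches $P^{1/3}$. It is then at most $P^{2/3}$, and we let $A$ be the longer of this product and its complement.

Suppose that $A$ is a smooth factor or that $M_A\le Q$. Then
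$$
\sum_{\f\in\F(\m)}|A(\f)|^2\lle Q(1+|y|)^{O(1)}.
$$
In the second case this is Lemma \ref{ls2}. In the first it follows from \eqref{smooth}, \eqref{afe}, and Lemma \ref{ls2}, because $R\le Q^2$. Lemma \ref{short} and the Cauchy--Schwarz inequality now give $\sum\Xi_\f|AB|\lle Q^{1-1/1000}(1+|y|)^{O(1)}$.

In the remaining case, $Q<M_A\ll P^{2/3}$, and so $M_B^2\gg M_A>Q$. By H\"older's inequality, \eqref{Xi4}, and Lemma \ref{ls2},
$$
\sum_\f\Xi_\f|AB|\le\Big(\sum_\f\Xi_\f^4\Big)^{\frac14}\Big(\sum_\f|A|^2\Big)^{\frac12}\Big(\sum_\f|B|^4\Big)^{\frac14}\lle Q^{1/6}M_A^{1/2}M_B^{1/2}\ll Q^{1-\eta/2}.
$$
Integrating over $y$ gives a power saving in $\cT^\infty_\ie$, and Theorem \ref{main1} follows. \qed

\section{1-level density with root numbers: proof of Theorem \ref{main2}}

We must evaluate $\sum_\f\varepsilon_\f\cS_1(\f)$. In Section \ref{secsplit}, take $\cA=\cS_1=\sum_\p x_\p C_\f(\p)$, $\iw=\m$, and $\beta=\eta/6$. Put $P=R^u\le Q^{2-\eta}$. As before, (H2) gives $\cT^\infty_\ie\lle Q^{1-\beta/2}$.

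In $\cT'_\ie$ the moduli $\ic$ are now coprime to $\m$, and hence to $\ie$. We apply Lemma \ref{expand} with $2\sigma=1-\epsilon$. For $\cf_\chi\mid\ic$, hypothesis (H1) and the explicit formula give
$$
\sum_{\p\nmid\ic\n}x_\p\N(\p)^\sigma\chi(\p)=1_{\chi=|\cdot|^{it}}\,(\log R)\,\phi\Big(\frac{z\log R}{2\pi i}\Big)+O\Big(P^\sigma Q^\epsilon\prod_j(1+|t_j|)^\epsilon\Big),
$$
where $z=\frac12+\sigma-it$. Here the main term is $\int_0^\infty x^{z-1}\widehat\phi(\log x/\log R)\,dx$. By \eqref{dyadic} and \eqref{trivK}, the error term and the primes dividing $\ic$ contribute $\lle YP^{1/2}\le Q^{1-\eta/3}$ to $\cT'_\ie$.

In the main term, the sum over $\ic$ converges absolutely and may be completed. It equals
$$
\mathcal Z_\ell(z)=\sum_{(\ic,\m)=1}\frac{\varphi(\ic)G(1,\ic_{\ell^2})G(1,\ic)}{\N(\ic)^{2z}}=\prod_{\p\nmid\ell\m}\Big(1+\frac{q^{-2z}}{q-1}\Big)\prod_{\p\mid\ell}(1-q^{-2z}),\qquad q=\N(\p),
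$$
which is holomorphic for $\Re z>0$. Put
$$
\mathcal G_\m(z)=\Big(\frac{(2\pi)^{2n}}{d_F^2\N(\m)}\Big)^z\prod_j\frac{\Gamma(k_j/2-z)}{\Gamma(k_j/2+z)}.
$$
We collect the constants from Proposition \ref{pet}, \eqref{dchi}, and \eqref{mellin}. The main term of $i^{\Tr k}\cT'_\ie$ is then $V\sum_{(\ell,\m)=1}U(\N(\ell)/Y)I(\ie,\ell)$, where
$$
I(\ie,\ell)=\frac{\log R}{2\pi i\rho_F}\int_{(\frac12+\sigma)}\phi\Big(\frac{z\log R}{2\pi i}\Big)\mathcal G_\m(z)\N(\ie\ell)^{2z-2}\mathcal Z_\ell(z)\,dz .
$$

Move the contour to $\Re z=1/\log R$. No pole is crossed, since $\frac12+\sigma<1$. On the new line, $\mathcal G_\m(z)\ll1$ and $\mathcal Z_\ell(z)\ll\tau(\ell)\log R$, while the factor $\phi$ is $O_A((1+|z|\log R)^{-A})$. Thus $I(\ie,\ell)\ll\N(\ie\ell)^{-3/2}\log R$. Replacing $U$ by $1$, for all $\ie\mid\m^\infty$, therefore costs
$$
\ll\log R\sum_{\ie\mid\m^\infty}\N(\ie)^{-1/2}HY^{-1/2}\lle Q^{1-\beta/2}.
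$$
The sums over $\ie$ and $\ell$ are now Euler products. Since $\mathcal G_\m(z)=\N(\ir)^{2z}\mathcal G_\n(z)$ when $\ir^2\m=\n$, formula \eqref{mob} yields
\begin{equation}\label{signed}
\sum_{\f\in\Pi_k(\n)}\varepsilon_\f\cS_1(\f)=\frac{\kappa_F\N(k-1)\log R}{2\pi i\rho_F}\int_{(\frac1{\log R})}\phi\Big(\frac{z\log R}{2\pi i}\Big)\mathcal G_\n(z)\zeta_F(1+2z)\mathcal B(z)\,dz+O(Q^{1-\frac\eta{13}}),
\end{equation}
where
\begin{align*}
\mathcal B(z)=\sum_{\ir^2\m=\n}\mu(\ir)\N(\ir)^{2z}\N(\m)&\prod_{\p\mid\m}\frac{(1-q^{-2})(1-q^{-1-2z})}{1-q^{2z-2}}\\
\times&\prod_{\p\nmid\m}(1-q^{-1-2z})\Big(1+\frac{q^{-2z}}{q-1}+\frac{q^{2z}-1}{q^2-q^{2z}}\Big).
\end{align*}

For $|\Re z|\le\frac1{10}$, the factors at $\p\nmid\m$ are $1+O(q^{-3/2})$, and they equal $1$ at $z=0$. Hence $\mathcal B(0)=\varphi^*(\n)$. For $0\le\Re z\le\frac1{20}$, the factors at $\p\mid\m$ have modulus at most $1+q^{-1}+O(q^{-3/2})$ and derivative $O(q^{-1}\log q)$. So $\mathcal B(z)$ and $\mathcal B'(z)$ are $O(\N(\n)(\log\log Q)^2)$ there. Also, by Stirling's formula, $\mathcal G_\n(z)=R^{-z}(1+O(|z|))$ for $|z|\le\frac12$, uniformly in $k$. On the line of integration we therefore have
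$$
\mathcal G_\n(z)\zeta_F(1+2z)\mathcal B(z)=\varphi^*(\n)\Big(\frac{\rho_FR^{-z}}{2z}+O\big((1+|z|)(\log\log Q)^3\big)\Big).
$$
As $\phi(\frac{z\log R}{2\pi i})=\int\widehat\phi(y)R^{zy}dy$, Perron's formula gives
$$
\frac1{2\pi i}\int_{(\frac1{\log R})}\phi\Big(\frac{z\log R}{2\pi i}\Big)R^{-z}\frac{dz}z=\int_1^\infty\widehat\phi(y)\,dy .
$$
Combining this with \eqref{signed}, \eqref{EF}, \eqref{S2}, and Proposition \ref{dim}, we arrive at
$$
\frac1{|\Pi_k(\n)|}\sum_{\f\in\Pi_k(\n)}\varepsilon_\f D(\f;\phi)=-\int_1^\infty\widehat\phi(y)\,dy+O\Big(\frac{(\log\log Q)^3}{\log Q}+\frac1{\varphi(\n)}\Big).
$$
Proposition \ref{dim} with $\ia=\OF$ shows that $|\Pi_k^\pm(\n)|\sim\frac12|\Pi_k(\n)|$. By Theorem \ref{main1}(iii), the average of $D(\f;\phi)$ over $\Pi_k^\pm(\n)$ thus tends to
\begin{equation}\label{limit}
\widehat\phi(0)+\frac12\phi(0)\mp\int_1^\infty\widehat\phi(y)\,dy .
\end{equation}
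This is $\int\phi W^\pm$, because $\int_1^\infty\widehat\phi=\frac12\phi(0)-\int\phi(x)\frac{\sin2\pi x}{2\pi x}dx$. \qed

\section{1-level density for $L(s,\f\times\g)$: proof of Theorem \ref{main3}}

For large $Q$ and $\f\in\Pi_k(\n)$, the function $L(s,\f\times\g)$ is entire, with analytic conductor $\asymp R^2$. At $\p\nmid\n\n'$, the squares of its local parameters have sum
$$
C_\f(\p^2)(C_\g(\p^2)-1)-C_\g(\p^2)+1 .
$$
Since $L(s,\Ad\g)$ has no zero or pole on $\Re s=1$, we have $\sum_{\N(\p)\le x}C_\g(\p^2)\log\N(\p)=o(x)$. The explicit formula therefore gives
$$
D(\f\times\g;\phi)=\widehat\phi(0)-\frac12\phi(0)-\frac{\cS_1'(\f)+\cS_2'(\f)}{\log R}+o(1).
$$
Here $\cS_1'$ and $\cS_2'$ are obtained from $\cS_1$ and $\cS_2$ by replacing $R$ with $R^2$, omitting the primes dividing $\n'$, and inserting the factors $C_\g(\p)$ and $C_\g(\p^2)-1$ respectively. We have $R^{2u}\le Q^{2-2\eta}$. The inserted factors are bounded, so the argument of Section \ref{secsq} applies to $\cS_2'$.

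Now let $\cA$ be a dyadic piece of $\cS_1'$, with $P\ll Q^{2-2\eta}$. By hypothesis, $\cA(\f)\lle1$ for all $\f\in\F(\n)$ other than $\g$. If $\g\in\F(\n)$, we use the trivial bound for it. Then \eqref{Xi1} gives $\cT_\ie^\infty\lle Q^{1-\beta/2}+P^{1/2}$. In the proof of Lemma \ref{kloos}, the sum $\cP(\chi)$ is now attached to the entire function $L(s,\g\otimes\chi)$, and so it is $O((XP)^\epsilon)$ under GRH. With $k_0=2$, we get $\cT_\ie'\lle YP^{1/2}\ll Q^{1-\eta+\beta}$.

Taking $\beta=\eta/6$, we see that the average of $D(\f\times\g;\phi)$ tends to $\widehat\phi(0)-\frac12\phi(0)$. This is the asserted limit, since $u<1$. \qed

\section{Proof of Theorem \ref{main4}}

Let $\phi_v(x)=(\frac{\sin\pi vx}{\pi vx})^2$. Then $\phi_v(0)=1$ and $\widehat\phi_v(0)=1/v$, and $\int_1^\infty\widehat\phi_v=(v-1)^2/(2v^2)$ for $v\ge1$. The function $\phi_v$ is the square of the Fourier transform of $v^{-1}1_{[-v/2,v/2]}$. Approximate the latter in $L^2$ by real, even, smooth functions of integral one supported in $(-\frac v2,\frac v2)$. This gives non-negative Schwartz test functions with value $1$ at $0$ and Fourier support in $(-v,v)$, for which the above quantities converge to those of $\phi_v$. Under GRH, the 1-level density of such a function is an upper bound for the order of vanishing at $\frac12$.

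For (i), take $v=u_0$. Theorem \ref{main1}(iii) bounds the average order over $\Pi_k(\n)$ by $\frac12+\frac1{u_0}+o(1)$. By \eqref{limit}, the average orders over $\Pi_k^+(\n)$ and $\Pi_k^-(\n)$ are at most
$$
\frac2{u_0}-\frac1{2u_0^2}+o(1)\qquad\text{and}\qquad1+\frac1{2u_0^2}+o(1),
$$
respectively. The orders are even in the first family and odd in the second. So the proportions of forms whose order is not the least possible are at most $\frac1{u_0}-\frac1{4u_0^2}+o(1)$ and $\frac1{4u_0^2}+o(1)$. This proves (i).

For (ii), take $v=u_0/2$. Theorem \ref{main3} bounds the average order of $L(s,\f\times\g)$ at $\frac12$ by $\frac2{u_0}-\frac12+o(1)$. Every local root number of $\f\times\g$ is $1$: at each prime one of the two forms is unramified with trivial central character, and at the $j$th real place the root number is $(-1)^{\max(k_j,k_j')}$. Hence all orders are even, and the proportion of vanishing central values is at most $\frac1{u_0}-\frac14+o(1)$. \qed

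\begin{thebibliography}{99}

\bibitem{BCL} S. Baluyot, V. Chandee, and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.

\bibitem{BBDDM} O. Barrett, P. Burkhardt, J. DeWitt, R. Dorward, and S. J. Miller, \emph{One-level density for holomorphic cusp forms of arbitrary level}, Res. Number Theory 3 (2017); arXiv:1604.03224.

\bibitem{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative Geometry and Number Theory, Vieweg, 2006, 35--56.

\bibitem{BH} V. Blomer and G. Harcos, \emph{Twisted $L$-functions over number fields and Hilbert's eleventh problem}, Geom. Funct. Anal. 20 (2010), 1--52.

\bibitem{BTZ} F. Brumley, J. Thorner, and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022), 1471--1541.

\bibitem{CDFMS} M. \v Cech, L. Devin, D. Fiorilli, K. Matom\"aki, and A. S\"odergren, \emph{Low-lying zeros in families of Maass form $L$-functions: an extended density theorem}, arXiv:2505.18712.

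\bibitem{CLM} V. Chandee, X. Li, and M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.

\bibitem{DFS} L. Devin, D. Fiorilli, and A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.

\bibitem{Du} W. Duke, \emph{Some problems in multidimensional analytic number theory}, Acta Arith. 52 (1989), 203--228.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000), 1--39.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

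\bibitem{HW} A. Hamieh and P.-J. Wong, \emph{Low-lying zeros of $L$-functions of ad\'elic Hilbert modular forms and their convolutions}, arXiv:2412.03034.

\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994), 161--181.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{ILS} H. Iwaniec, W. Luo, and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999), 503--542.

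\bibitem{LM} S.-C. Liu and S. J. Miller, \emph{Low-lying zeros for $L$-functions associated to Hilbert modular forms of large level}, Acta Arith. 180 (2017), 251--266.

\bibitem{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. 152 (2000), 45--111.

\bibitem{Sc} R. Schmidt, \emph{Some remarks on local newforms for $\mathrm{GL}(2)$}, J. Ramanujan Math. Soc. 17 (2002), 115--147.

\bibitem{Sh} G. Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978), 637--679.

\bibitem{Tr} D. Trotabas, \emph{Non annulation des fonctions $L$ des formes modulaires de Hilbert au point central}, Ann. Inst. Fourier 61 (2011), 187--259.

\end{thebibliography}

\end{document}
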